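\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\SOrb}{SOrb}
\DeclareMathOperator{\Lie}{Lie}
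\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Density of regular orbital integrals modulo $\ell$ and integral transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field, with absolute Weyl group $W$, and assume that $p$ is large compared with the rank. We prove that Harish-Chandra's density theorem for regular semisimple orbital integrals holds modulo every prime $\ell\nmid p|W|$, banal or not. The condition on $|W|$ cannot be weakened in general. We deduce that endoscopic transfer of test functions exists over $\ov\Z_\ell$.
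\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$. The density theorem of Harish-Chandra \cite{HC} says that a complex test function on $G(F)$ whose regular semisimple orbital integrals vanish is killed by every invariant distribution. It is used whenever a test function is specified only through its orbital integrals, as happens in the comparison of trace formulas.

For the study of congruences one wants the same theorem in characteristic $\ell\neq p$. Orbital integrals are defined over $\Z[1/p]$, so the assertion
\begin{equation}\label{eq:intro}
\Orb(\gamma,f)=0\ \text{ for all strongly regular }\gamma
\quad\Longrightarrow\quad
f=0\ \text{ in }\ C_c^\infty(G(F),R)_{G(F)}
\end{equation}
makes sense for any field $R$ of characteristic $\ell$. It is sometimes false. The problem of finding the primes for which it holds goes back to Vign\'eras \cite{Vi} and to Vign\'eras and Waldspurger \cite{VW}.

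In this paper we prove the following, cf.\ Theorem \ref{thm:main}. Let $n$ be the semisimple rank of $G$ and $W$ its absolute Weyl group.

\medskip
\emph{There is a constant $C(n)$ such that, if $p>C(n)$, then \eqref{eq:intro} holds for every $\ell\nmid p|W|$.}
\medskip

\noindent
There is no condition on the residue cardinality $q$ modulo $\ell$, or on the ramification of $F$ or $G$. Conversely, \eqref{eq:intro} fails whenever $G$ is split, $q\equiv1\pmod\ell$ and $\ell$ divides $|W|$, cf.\ Proposition \ref{prop:fail}. So for a given root system, the primes that are exceptional for some group with $p>C(n)$ are exactly the divisors of $|W|$.

We also prove the version for stable orbital integrals, cf.\ Theorem \ref{thm:stable}. It implies that, under the same hypotheses and for transfer factors with unit values, every $\ov\Z_\ell$-valued test function has a $\ov\Z_\ell$-valued Langlands--Shelstad transfer, cf.\ Corollary \ref{cor:transfer}.

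Let us describe the proof. By descent and induction, a counterexample gives a class $f$ in the coinvariants of a simple Lie algebra $\fg$ that is concentrated at the nilpotent cone. For formal reasons its Fourier transform has the same property. Hence $f$ is fixed by the Weil representation attached to the Killing form, and in particular it is homogeneous of degree $-\frac12\dim\fg$. In characteristic zero this is a contradiction. Modulo $\ell$ it shows only that $q^j\equiv1$ for some $j\leq\dim\fg$, which gives nothing when, for instance, $q\equiv1\pmod\ell$.

We therefore combine the Fourier transform with multiplication by all invariant functions, and not only by functions of the Killing form. At depth zero the resulting operators have eigenvalues which, up to powers of $q$, divide $|W|$. This forces $f$ to be a combination of Lusztig's cuspidal functions at the vertices of the building, cf.\ Proposition \ref{prop:cusp}.

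The main point is to exclude such combinations, since a cuspidal function and its Fourier transform do have topologically nilpotent support. We move each cuspidal function through the building to the first positive depth at which its support contains non-nilpotent cosets. There it becomes a character of the Galois group of a finite covering, whose order is prime to $\ell$. An orthogonality relation in characteristic zero and the Lang--Weil estimate then give linear independence modulo $\ell$ on the non-nilpotent cosets, cf.\ Proposition \ref{prop:gram}. The classification of cuspidal functions is not used.

We have not made $C(n)$ explicit. For small $p$ we obtain only what homogeneity gives, namely the case where $q$ has order greater than $\dim G_{\rm der}$ modulo $\ell$. We also do not determine, for an individual group, which divisors of $|W|$ are exceptional outside the case of Proposition \ref{prop:fail}.

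We now discuss earlier work. Vign\'eras \cite{Vi} constructed orbital integrals modulo $\ell$ for all conjugacy classes and proved that together they are dense. Harish-Chandra's theory modulo $\ell$ was developed in \cite{VW}. For fixed $G$ and $F$, the finiteness of the set of exceptional primes is a consequence of homogeneity, and we do not claim it as new. The primes excluded in that way divide numbers $q^j-1$. We know of no earlier bound for general $G$ that is independent of $F$. The analogous question for traces of modular representations is a different one, for which we refer to \cite{CH,He}.

Several of our techniques come from elsewhere. Vanishing arguments in which an induction confines the support and the Weil representation does the rest occur in \cite{AGRS,BP,Zh}. Lemma \ref{lem:homog} is the ``descent and recovery'' argument of Waldspurger \cite{W1} and DeBacker \cite{De1}, carried out over $\Z[1/p]$. Proposition \ref{prop:cusp} is an integral counterpart of a theorem of Waldspurger \cite{W3} on complex functions. The elements appearing in \S\ref{s:layer} are affine analogs of the cyclic elements of \cite{EKV}, and Lemma \ref{lem:graded} is a form, for functions, of results of Lusztig \cite{Lu4}.

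\subsection{Notation}

\begin{itemize}
\item $\varpi$ is a uniformizer of $F$, of valuation $1$. The residue field $k$ has $q$ elements, and $\sigma$ is the Frobenius over $k$.
\item We fix a prime $\ell\nmid p|W|$ (except in the appendix) and an isomorphism $\ov\Q_\ell\simeq\mathbb C$. Tori being trivial for our purposes, $\ell$ is odd.
\item $E$ is a sufficiently large finite extension of the maximal unramified extension of $\Q_\ell$. Its ring of integers is $\CO$, with uniformizer $\pi$ and residue field $R=\ov{\mathbb F}_\ell$. Thus $\CO$ contains $q^{\pm1/2}$ and all roots of unity of order prime to $\ell$.
\item $\CS(X,\Lambda)$ is the module of locally constant, compactly supported functions $X\to\Lambda$. A group as a subscript denotes coinvariants. Two functions are \emph{equivalent} if they have the same image in the coinvariants.
\item Haar measures give open pro-$p$ subgroups volume in $p^\Z$. On a torus, the maximal pro-$p$ subgroup has volume one.
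\item ``Bounded'' means bounded in terms of $n$, and ``$p$ is large'' means $p>C(n)$ for a suitable increasing function $C$.
\item If a cocharacter $\mu$ acts on a vector space $\sV$, then $\sV(\mu>0)$ is the sum of the weight spaces of positive weight, and similarly for other conditions.
\end{itemize}

\part{Reduction to cuspidal functions}

\section{Density and its stable variant}

\subsection{The statements}
For a strongly regular $\gamma\in G(F)$ with centralizer $T$, put
\[
\Orb(\gamma,f)=\int_{G(F)/T(F)}f(g\gamma g^{-1})\,dg .
\]
This is a finite sum of values of $f$ with coefficients in $\Z[1/p]$, and it is locally constant in $\gamma$. Let $\SOrb(\gamma,f)$ be the sum of these integrals over the conjugacy classes in the stable class of $\gamma$. We use the same notation on $\fg=\Lie G$.

\begin{definition}
\emph{Density holds} for $G$ if $\Orb$ is injective on $\CC(G)=\CS(G(F),R)_{G(F)}$.

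For quasi-split $G$, let $\mathrm{SI}(G)$ be the $\CO$-module of functions $\SOrb(\cdot,f)$ with $f\in\CS(G(F),\CO)$, and put $\CC^\st(G)=\mathrm{SI}(G)/\pi\,\mathrm{SI}(G)$. This is a quotient of $\CC(G)$. \emph{Stable density holds} for $G$ if $\SOrb$ is injective on $\CC^\st(G)$. We make the same definitions for $\fg$.
\end{definition}

The map $\Orb$ is defined over $\mathbb F_\ell$, so density over $R$ is equivalent to density over any other field of characteristic $\ell$.

\begin{lemma}\label{lem:integral}
Let $f$ be an $E$-valued test function on $G(F)$ or $\fg(F)$.

{\rm(a)} If density holds and $\Orb(\cdot,f)$ is $\CO$-valued, then $f$ is equivalent to an $\CO$-valued function.

{\rm(b)} Stable density holds if and only if every $\CO$-valued function of the form $\SOrb(\cdot,f)$ belongs to $\mathrm{SI}$.
\end{lemma}

\begin{proof}
For (a), take $m\geq0$ minimal such that $\pi^mf$ is equivalent to an $\CO$-valued $f_1$. If $m>0$, the reduction of $f_1$ has zero orbital integrals, so it is a sum of functions $h-gh$. Lifting these, we find that $f_1$ is equivalent to $\pi f_2$ with $f_2$ integral, a contradiction. In (b), both conditions say that $\mathrm{SI}$ is saturated in the module of all $\CO$-valued functions.
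\end{proof}

\subsection{Descent}
The locally constant functions $\omega$ on $(\fg/\!\!/G)(F)$ act on $\CC(\fg)$ and $\CC^\st(\fg)$ by multiplication. We call a class $f$ \emph{torsion} if $\omega f=\omega(0)f$ for all $\omega$.

\begin{lemma}\label{lem:descent}
{\rm(a)} Write $G_{\rm sc}=\prod\mathrm{Res}_{F_i/F}G_i$ with $G_i$ absolutely simple. If density holds for each $\Lie G_i$, it holds for $\fg$.

{\rm(b)} If density holds for the Lie algebra of the connected centralizer of every semisimple element of $G(F)$, it holds for $G$.

{\rm(c)} Let $G$ be semisimple. If density holds for the centralizer of every non-zero semisimple element of $\fg(F)$, then the kernel of $\Orb$ on $\CC(\fg)$ consists of torsion classes.

For quasi-split $G$ the same assertions hold for stable density, and only quasi-split centralizers are needed.
\end{lemma}

\begin{proof}
For the action of $G_{\rm sc}(F)$ on $\fg(F)$, part (a) holds because a tensor product of injective linear maps is injective. The image of $G_{\rm sc}(F)$ in $\Ad G(F)$ is normal, of index dividing $|H^1(F,Z(G_{\rm sc}))|$, which is prime to $\ell$. We may therefore replace $f$ by its average over a set of coset representatives. The new function has the same integral over all the $G_{\rm sc}(F)$-orbits in a regular $G(F)$-orbit, and the number of these orbits is prime to $\ell$. Part (a) follows.

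Let $s\in G(F)$ be semisimple, with centralizer $Z$. By Harish-Chandra's descent, there are arbitrarily small $Z(F)$-invariant open and closed neighborhoods $\Omega$ of $0$ in $\Lie Z(F)$ such that
\[
G(F)\times^{Z(F)}\Omega\longrightarrow G(F),\qquad (g,Y)\longmapsto g\,s\exp(Y)g^{-1},
\]
is a homeomorphism onto an open and closed set $U_s$. These sets cover $G(F)$, so we may assume that $f$ is supported in one of them. Frobenius reciprocity gives $\CS(U_s,R)_{G(F)}\simeq\CS(\Omega,R)_{Z(F)}$, compatibly with orbital integrals. The index of $Z^\circ(F)$ in $Z(F)$ divides $|W|$, so we may average again and apply the hypothesis. This proves (b). The same argument on $\fg$ shows that $\omega f=0$ whenever $\Orb(\cdot,f)=0$ and $\omega(0)=0$, which is (c).

In the stable case, (a) is again a statement about tensor products, since stable orbital integrals on $\fg$ are the same for $G$ and $G_{\rm sc}$ up to powers of $p$. For (b), let $\Phi=\SOrb(\cdot,f)$ be $\CO$-valued, with $f$ being $E$-valued. We use stable descent, cf.\ \cite[I.4.8]{MW}, which includes the transfer between inner forms. It reduces us to a small stably invariant neighborhood of a semisimple $s$ with $Z^\circ$ quasi-split, and says that $Y\mapsto\Phi(s\exp Y)$ is, near $0$, the stable orbital integral of an $E$-valued function $h$ on $\Lie Z(F)$. By hypothesis and Lemma \ref{lem:integral}, we may take $h$ to be $\CO$-valued. The corresponding integral function on $U_s$ has, at $s\exp Y$, the stable orbital integral
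\[
\sum_{z\in(Z/Z^\circ)(F)}\SOrb(zY,h)=|(Z/Z^\circ)(F)|\cdot\Phi(s\exp Y).
\]
The factor is a unit, so $\Phi\in\mathrm{SI}(G)$. The proof of (c) is the same.
\end{proof}

\section{Weil representation and torsion classes}

Until the end of Part 2, $G$ is absolutely simple and simply connected. Let $d=\dim\fg$, and let $\psi\colon F\to\CO^\times$ be a character trivial on $\varpi O_F$ but not on $O_F$. The Killing form $\langle\ ,\ \rangle$ and the self-dual measure define a Fourier transform $\CF$ on $\CS(\fg(F),\CO)$. Put $D_tf(X)=f(tX)$.

In this section and the next, $\CC$ denotes either $\CC(\fg)$ or, for quasi-split $G$, its quotient $\CC^\st(\fg)$. The operators $\omega$, $D_t$ and $\CF$ act on both. For $\CF$ on $\CC^\st(\fg)$ this is Waldspurger's theorem \cite{W2} that $\SOrb(\cdot,f)=0$ implies $\SOrb(\cdot,\CF f)=0$ in characteristic zero. Let $\CC_\tor$ be the space of torsion classes.

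\begin{lemma}\label{lem:torsion}
The space $\CC_\tor$ is finite dimensional and stable under all $D_t$ and under $\CF$. For every lattice $\Lambda\subset\fg(F)$, each of its elements is represented by a function invariant under translation by $\Lambda$.
\end{lemma}

\begin{proof}
Stability under $D_t$ is clear. Let $\CC_0$ be the quotient of $\CC$ by the sum of the $\omega\CC$ with $\omega(0)=0$. An element of this sum is killed by the characteristic function of a small neighborhood of $0$ in $(\fg/\!\!/G)(F)$. Hence $\CC_\tor$ injects into $\CC_0$. Now $\CC_0$ is a quotient of $\CS(\mathcal N,R)_{G(F)}$, where $\mathcal N\subset\fg(F)$ is the nilpotent cone. Since $\mathcal N$ has finitely many orbits, $\CC_\tor$ is finite dimensional.

So there is one lattice $\Lambda_0$ such that all torsion classes have $\Lambda_0$-invariant representatives. Applying the operators $D_t$, the same is true for every multiple of $\Lambda_0$, hence for every lattice. Therefore the Fourier transform of a torsion class has representatives with arbitrarily small support, and it is torsion.
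\end{proof}

\begin{proposition}\label{prop:weil}
If $q^j\not\equiv1\pmod\ell$ for $1\leq j\leq d$, then $\CC_\tor=0$.
\end{proposition}

\begin{proof}
Let $Q(X)=\frac12\langle X,X\rangle$, with Weil index $\gamma(Q)$, and let $m_t$ be multiplication by $\psi(tQ)$. If $t\in F^\times$ is a square, Weil's formula for the Fourier transform of $\psi(t^{-1}Q)$ gives
\[
m_t\,\CF^{-1}m_{1/t}\,\CF\,m_t=\gamma(Q)\,|t|^{d/2}D_t\,\CF .
\]
By Lemma \ref{lem:torsion}, the left side is the identity on $\CC_\tor$. Comparing $t=1$ and $t=\varpi^2$, we see that $D_{\varpi^2}$ acts on $\CC_\tor$ by $q^d$. On the other hand, $\CS(\mathcal N,R)_{G(F)}$ is filtered by orbits, and on the piece attached to an orbit of dimension $d'<d$ this operator acts by $q^{d'}$.
\end{proof}

\section{Reduction to depth zero}

From now until the end of Part 2 we assume that $p$ is large.

\subsection{Moy--Prasad filtrations}
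Fix a maximal $F$-split torus $S$ and a closed alcove $\fa$ in its apartment. As $G$ is simply connected, $\fa$ is a strict fundamental domain for $G(F)$ in the building, and the stabilizer $G_x$ of a point $x$ is a parahoric subgroup. Let $\sG_x$ be its reductive quotient, a connected group over $k$. We have the lattices $\fg_{x,r}$ of \cite{MP}, and we put $\sV_{x,r}=\fg_{x,r}/\fg_{x,r+}$. A function on $\sV_{x,r}(k)$ will be viewed as a function on $\fg(F)$ supported in $\fg_{x,r}$. The \emph{depth} of $X\in\fg(F)$ is the least valuation of an eigenvalue of $\ad X$.

We use the following standard facts, valid for large $p$, cf.\ \cite{De1,De2,RY,Vb}.

\begin{itemize}
\item[(F1)] The lattice dual to $\fg_{x,r}$ is $\fg_{x,(-r)+}$. In particular $\CF$ induces the unitary Fourier transform on functions on $\sV_{x,0}=\Lie\sG_x$.
\item[(F2)] The graded Lie algebra $\gr_x=\bigoplus_{r\in\mathbb R/\Z}\sV_{x,r}$ is a $k$-form of the Chevalley algebra of the same type as $\fg$. If $Z\in\sV_{x,r}(k)$ is nilpotent in $\gr_x$, all its lifts have depth greater than $r$. Otherwise they all have depth $r$.
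\item[(F3)] If $Z\in\sV_{x,r}(k)$ is nilpotent and non-zero, there is a cocharacter $\lambda$ of a maximal $F$-split torus whose apartment contains $x$, such that $Z$ has weight $2$ and $[\sV_{x,-r},Z]\supset\sV_{x,0}(\lambda>0)$.
\item[(F4)] The elements of $\sV_{x,r}(\ov k)$ with a given characteristic polynomial on $\gr_x$ form finitely many $\sG_x(\ov k)$-orbits.
\end{itemize}

\begin{lemma}\label{lem:homog}
Let $f\in\CS(\fg(F),R)$ be invariant under some $\fg_{x,0+}$. Then $f$ is equivalent to $f'+\sum_vf_v$, where $f'$ is supported in negative depth, $v$ runs over the vertices of $\fa$, and $f_v$ is a function on $\sV_{v,0}(k)$.
\end{lemma}

\begin{proof}
We may assume that $x\in\fa$ and $f=\one_{X+\fg_{x,0+}}$. Put $d_y(X)=\sup\{r\mid X\in\fg_{y,r}\}$. Choose $x'$ in the closure of the facet of $x$ at which $r=\min(0,d_{x'}(X))$ is maximal. The function $y\mapsto d_y(X)$ is a minimum of affine functions whose gradients are roots or zero, and whose constant terms have bounded denominators. Hence $r\in\frac1m\Z$ for an integer $m$ depending only on $G$. We use descending induction on $r$.

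Since $\fg_{x',0+}\subset\fg_{x,0+}\subset\fg_{x',0}$, our coset is a union of cosets $X'+\fg_{x',0+}$ with $\min(0,d_{x'}(X'))=r$. If $r=0$, each of them defines a function on $\sV_{v,0}(k)$, for any vertex $v$ of the facet of $x'$. Let $r<0$, and let $Z$ be the image of $X'$ in $\sV_{x',r}$. If $Z$ is not nilpotent, the coset has depth $r$.

If $Z$ is nilpotent, take $\lambda$ as in (F3), and put $y=x'+\epsilon\lambda$ for small $\epsilon>0$. Then $d_y(X')>r$, and $\fg_{y,0+}$ is the preimage of $\sV_{x',0}(\lambda>0)$. Conjugation by $G_{x',-r}$ translates $X'+\fg_{x',0+}$ by an arbitrary element of $[\sV_{x',-r},Z]$. Thus $\one_{X'+\fg_{x',0+}}$ is equivalent to a power of $q$ times $\one_{X'+\fg_{y,0+}}$, to which the induction hypothesis applies after conjugation.
\end{proof}

\subsection{Review of cuspidal functions}
Let $\sH=\sG_v$ for a vertex $v$, and $\fh=\Lie\sH$. The \emph{Lusztig functions} on $[\fh,\fh]$ are the characteristic functions of the $\sigma$-stable cuspidal local systems on nilpotent orbits. We need the following results on $E$-valued functions, valid for large $p$, cf.\ \cite{Lu1,Lu2,Lu3,Le}.

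\begin{itemize}
\item[(L1)] Let $\sH$ be semisimple. A Lusztig function $\varphi$ is supported on one distinguished nilpotent orbit $\sO$, and $\CF\varphi=\gamma\varphi$ with $|\gamma|=1$. Let $e\in\sO(k)$, let $A$ be the component group of its centralizer, and let $\tau$ be the automorphism of $A$ induced by $\sigma$. We may normalize $\varphi$ so that, when $\Ad(g)e$ is rational,
\[
\varphi(\Ad(g)e)=\theta(g^{-1}\sigma(g)),\qquad\theta(a)=\chi(a\tau).
\]
Here $\chi$ extends a $\tau$-stable irreducible character of $A$ to $A\rtimes\langle\tau\rangle$. The functions $\theta$ attached to the Lusztig functions on $\sO$ are orthonormal on $A$.
\item[(L2)] The invariant functions on $\fh(k)$ with nilpotent support are spanned by the functions $R_\sM^\sH(\delta_0\otimes\varphi)$. Here $\sM$ is a $\sigma$-stable Levi subgroup of $\sH_{\ov k}$, $\delta_0$ is the delta function on the center of $\Lie\sM$, $\varphi$ is a Lusztig function on the derived algebra, and $R_\sM^\sH$ is Deligne--Lusztig induction.
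\item[(L3)] $R_\sM^\sH$ commutes with $\CF$ up to a non-zero constant. It also commutes with multiplication by functions of the geometric class of the semisimple part, by the character formula that defines it.
\end{itemize}

A prime dividing $|A|$ is bad for $\sH$ or divides the order of the center of its simply connected cover. It therefore divides $|W|$. Hence $|A|$ is a unit in $\CO$, and so is $|Z_\sH(e)(k)|$ for every $e\in\sO(k)$.

Let $(\varphi_i)_{i\in\mathcal I}$ be the list of all Lusztig functions on $\sV_{v,0}$, for all vertices $v$ of $\fa$ with $\sG_v$ semisimple. We write $v_i,\sO_i,A_i,\theta_i$ for the corresponding data. Let $[\varphi_i]\in\CC$ be the class of the $\CO$-valued function
\begin{equation}\label{eq:phi}
\sum_{e\in\sO_i(k)/\sG_{v_i}(k)}\frac{\varphi_i(e)}{|Z_{\sG_{v_i}}(e)(k)|}\,\one_{e+\fg_{v_i,0+}}.
\end{equation}

\subsection{Torsion classes are cuspidal}

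\begin{proposition}\label{prop:cusp}
The space $\CC_\tor$ is contained in the span of the classes $[\varphi_i]$.
\end{proposition}

\begin{proof}
Let $P_v$ be the module of $\sG_v(k)$-coinvariants of the $\CO$-valued functions on $\sV_{v,0}(k)$ with nilpotent support. It is free on the set of orbits. A torsion class is fixed by the characteristic function of the elements of positive depth. So by Lemmas \ref{lem:torsion} and \ref{lem:homog} it lies in the image of $\bigoplus_vP_v$.

Let $\ft$ be a Cartan subalgebra of the Chevalley algebra over $\ov k$. An element $X$ of depth at least $0$ has integral invariants, whose reduction is a point $c(X)\in\ft/W$. On $\fg_{v,0}$ the map $c$ is induced by the Chevalley map of $\gr_v$. For $b\neq0$ in $\ft/W$ put
\[
K_b=\one_{c=0}\circ\CF^{-1}\circ\one_{c=b}\circ\CF .
\]
This operator acts compatibly on $\CC$ and on each $P_v$. It kills $\CC_\tor$, by Lemma \ref{lem:torsion}.

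The map $h\mapsto\sum_{g\in\sG_v(k)}gh$ identifies $P_v\otimes E$ with the space in (L2). By (L1) and (L3), the function $R_\sM^{\sG_v}(\delta_0\otimes\varphi)$ is an eigenvector of every $K_b$, with eigenvalue
\begin{equation}\label{eq:eigen}
q^{-\dim\fz}\cdot\#\{z\in\fz(k)\mid c(z)=b\},
\end{equation}
where $\fz$ is the center of $\Lie\sM$.

We claim that, if $\fz\neq0$, then \eqref{eq:eigen} is a unit for some $b\neq0$. View $\fz_{\ov k}$ inside $\ft$, and let $\Gamma\subset\mathrm{GL}(\fz_{\ov k})$ be the image of its stabilizer in $W$. Choose a non-zero $z\in\fz(k)$ outside all proper subspaces of the form $\fz_{\ov k}\cap w\fz_{\ov k}$ with $w\in W$, or $\ker(\gamma-\gamma')$ with $\gamma,\gamma'\in\Gamma\cup\sigma(\Gamma)$. This is possible because their number is bounded and $q$ is large. For $b=c(z)$, the set in \eqref{eq:eigen} is a free orbit of the group of $k$-rational elements of $\Gamma$. Its cardinality divides $|W|$, which proves the claim.

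For each $v$ and each $\sM$ with $\fz\neq0$, choose such a $b$, and let $\epsilon\in\CO^\times$ be the eigenvalue. Let $\Pi$ be the product of all the operators $1-\epsilon^{-1}K_b$. It is the identity on $\CC_\tor$, and it maps $P_v$ into the intersection of $P_v$ with the $E$-span of the $\varphi_i$ with $v_i=v$.

Finally, $P_v$ consists of the invariant functions $h$ with nilpotent support such that $h(e)\in|Z_{\sG_v}(e)(k)|\,\CO$ for all $e$. It contains each $\varphi_i$ with $v_i=v$, and the image of this element in $\CC$ is $[\varphi_i]$. For $h\in P_v$, the inner product $|\sG_v(k)|^{-1}\sum_Xh(X)\ov{\varphi_i(X)}$ lies in $\CO$. By (L1), the $\varphi_i$ are orthogonal for this product and their norms are powers of $q$. So the above intersection is their $\CO$-span.
\end{proof}

\part{Cuspidal functions at positive depth}

\section{The first non-nilpotent layer}\label{s:layer}

\begin{definition}
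Let $\sV$ be a representation of a connected reductive $k$-group $\sL$. An $\sL(k)$-invariant function $\nu\colon\sV(k)\to\CO$ is \emph{cuspidal} if
\[
\sum_{Z\in\sV(\mu>0)(k)}\nu(Z_0+Z)=0
\]
for every non-zero $k$-cocharacter $\mu$ of $\sL$, central or not, and every $Z_0\in\sV(\mu=0)(k)$.
\end{definition}

\subsection{Restriction to weight two}
Fix $i\in\mathcal I$ and drop it from the notation. Put $\sH=\sG_v$ and $\fh=\sV_{v,0}$. Let $\lambda$ be a cocharacter over $k$ associated with $\sO$. After conjugation it is a cocharacter of $S$ pointing from $v$ into $\fa$. Write $\fh(j)$ for its weight spaces and $\sL$ for its centralizer in $\sH$.

Since $\sO$ is distinguished, the weights $j$ are even and $\dim\fh(2)=\dim\sL$. The sets $\fh(\pm2)\cap\sO$ are open $\sL$-orbits, with finite stabilizers isomorphic to $A$. Moreover $\lambda$ and $-\lambda$ are conjugate under $\sH(k)$.

\begin{lemma}\label{lem:graded}
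The restriction $\varphi^0$ of $\varphi$ to $\fh(2)$ is cuspidal.
\end{lemma}

\begin{proof}
We first show that the unitary Fourier transform $\CF\varphi^0$, a function on $\fh(-2)$, is supported on the open orbit. Let $Y\in\fh(-2)(k)\cap\sO$. The unipotent group with Lie algebra $\fh(\geq2)$ acts freely on $Y+\fh(\geq0)$, with the Slodowy slice at $Y$ as a cross-section. Hence $\sO$ meets this affine space in a single free orbit, and
\[
\sum_{Y'\in Y+\fh(\geq0)}\CF\varphi(Y')=q^{\dim\fh(\geq2)}\,\gamma\,\varphi(Y).
\]
On the other hand, the value of $\varphi$ at an element of $\fh(\geq2)$ equals the value of $\varphi^0$ at its component of weight two. By Fourier inversion the left side is therefore $q^{a}\CF\varphi^0(Y)$, where
\[
a=-\tfrac12\dim\fh+\dim\fh(\geq0)+\dim\fh(\geq4)+\tfrac12\dim\fh(2)=\dim\fh(\geq2).
\]
So $\CF\varphi^0=\gamma\varphi$ on the open orbit of $\fh(-2)$. The restrictions of $\varphi$ to $\fh(2)$ and $\fh(-2)$ have the same norm. By Plancherel's formula, $\CF\varphi^0$ vanishes off the open orbit.

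The open orbit of $\fh(2)$ is the non-vanishing locus of $\Delta(Z)=\det(\ad Z\colon\fh(0)\to\fh(2))$, a relative invariant with character $\det_{\fh(2)}$. Let $\mu\neq0$ be a cocharacter of $\sL$, and put $m=\langle\det_{\fh(2)},\mu\rangle$. Suppose that $Z\in\fh(2)(\mu\geq0)$ lies in the open orbit. Then $\Delta(\mu(t)Z)=t^m\Delta(Z)$ has a limit as $t\to0$, so $m\geq0$. If $m=0$, the limit of $\mu(t)Z$ lies in the open orbit and is fixed by $\mu$, which is impossible. Thus $m>0$. In the same way, if $\fh(-2)(\mu\geq0)$ meets the open orbit, then $m<0$.

Consequently either $\varphi^0$ vanishes on $\fh(2)(\mu\geq0)$, or $\CF\varphi^0$ vanishes on $\fh(-2)(\mu\geq0)$, which is the annihilator of $\fh(2)(\mu>0)$. In both cases the required sums vanish.
\end{proof}

\subsection{Moving away from the vertex}
Let $\sV_{v,s}(j)$ be the weight spaces of $\lambda$ in $\sV_{v,s}$. The set of $(s,j)$ with $\sV_{v,s}(j)\neq0$ is symmetric under $j\mapsto-j$ and, by (F1), under $s\mapsto-s$. Define
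\begin{equation}\label{eq:r}
r=\min\Bigl\{\frac{|s|}{1+|j|/2}\Bigm|s\neq0,\ \sV_{v,s}(j)\neq0\Bigr\}>0,
\qquad y=v+\tfrac r2\lambda .
\end{equation}

\begin{lemma}\label{lem:layer}
{\rm(a)} We have $y\in\fa$ and $\sG_y=\sL$.

{\rm(b)} As a representation of $\sL$, we have $\sV_{y,r}=\fh(2)\oplus\sU$, where $\sU\neq0$ and the weights of $\lambda$ on $\sU$ are at most $0$.

{\rm(c)} Let $\pr\colon\sV_{y,r}\to\fh(2)$ be the projection and $\xi=\varphi^0\circ\pr$. Then $\xi$ is cuspidal. There is an $\CO$-valued function $u$ on $\sV_{y,r}(k)$ such that $\sum_{g\in\sL(k)}gu=\xi$ and such that $[\varphi]$ is a power of $q$ times the class of $u$.
\end{lemma}

\begin{proof}
At the point $v+t\lambda/2$, the piece $\sV_{v,s}(j)$ has degree $s+tj/2$. By \eqref{eq:r}, for $0<t\leq r$ this degree is at least $r$ if $s>0$, and at most $-r$ if $s<0$. So it is zero only for $s=j=0$. Hence the segment $(v,y]$ lies in one facet, and (a) follows.

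Take $t=r$. The pieces of degree $r$ are $\fh(2)$ and those with $s=r(1-j/2)>0$. For the latter, \eqref{eq:r} forces $j\leq0$. At least one of them is non-zero, because the minimum in \eqref{eq:r} is attained. This gives (b).

The cuspidality of $\xi$ follows from Lemma \ref{lem:graded}. Put
\[
u=\sum_{e}\frac{\varphi(e)}{|Z_\sL(e)(k)|}\,\one_{e+\sU},
\]
where $e$ runs over representatives of the $\sL(k)$-orbits in $\fh(2)(k)\cap\sO$. Then $\sum_ggu=\xi$. These elements $e$ also represent the $\sH(k)$-orbits in $\sO(k)$, and $|Z_\sH(e)(k)|/|Z_\sL(e)(k)|$ is a fixed power of $q$. By the computation of degrees, $\fg_{y,r}$ is the preimage of $\fh(\geq2)$ in $\fg_{v,0}$. Thus $e+\sU$, as a subset of $\fg(F)$, is the preimage of $e+\fh(\geq4)$. All rational points of $e+\fh(\geq4)$ are $\sH(k)$-conjugate to $e$. Comparing with \eqref{eq:phi}, we obtain (c).
\end{proof}

We now restore the index, and write $\lambda_i,r_i,y_i,\pr_i,\xi_i,u_i$.

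\section{Linear independence modulo $\ell$}

\subsection{Distributions attached to cuspidal functions}
Let $y\in\fa$, and let $\nu$ be a cuspidal function on $\sV_{y,r}(k)$. Consider
\begin{equation}\label{eq:T}
T_\nu(h)=\sum_{g\in G(F)/G_y}\int_{\fg(F)}\nu(X)\,h(\Ad(g)X)\,dX,
\end{equation}
where the measure is normalized by $\vol(\fg_{y,r+})=1$.

\begin{lemma}\label{lem:T}
For $h\in\CS(\fg(F),\CO)$, the sum \eqref{eq:T} has finitely many non-zero terms. Thus $T_\nu$ is an $\CO$-valued invariant distribution. If $h$ is a function on $\sV_{x,r}(k)$ with $x\in\fa$, then $T_\nu(h)=0$ for $x\neq y$, and $T_\nu(h)=\sum_Z\nu(Z)h(Z)$ for $x=y$.
\end{lemma}

\begin{proof}
Put $\sV=\sV_{y,r}$. For a test function $h$, let $\ov h$ be the function on $\sV(k)$ obtained by integrating $h$ over the cosets of $\fg_{y,r+}$. By cuspidality, $\int\nu h=0$ if there is a non-zero $\mu\in X_*(S)\otimes\mathbb R$ such that
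\begin{equation}\label{eq:mu}
\ov h\text{ is supported in }\sV(\mu\geq0)\text{ and invariant under }\sV(\mu>0).
\end{equation}
Indeed, we may replace $\mu$ by a cocharacter on which all roots have the same signs.

Suppose that $h$ is supported in $\fg_{x,-m}$ and invariant under $\fg_{x,m}$. After conjugating by $G_y$, which fixes $\nu$, we may write $x=y+\mu'$ with $\mu'\in X_*(S)\otimes\mathbb R$. Then $\ov h$ is supported in the sum of the $S$-weight spaces $\sV_\alpha$ with $r+\langle\alpha,\mu'\rangle\geq-m$, and it is invariant under those with $r+\langle\alpha,\mu'\rangle\geq m$. If $m$ is fixed and $\mu'$ tends to infinity, then along a subsequence \eqref{eq:mu} holds with $\mu=\lim\mu'/|\mu'|$. Hence $\int\nu h=0$ when $x$ is far from $y$. Applying this to the conjugates of a given $h$ proves finiteness.

If $h$ is a function on $\sV_{x,r}(k)$ and $x=y+\mu'\neq y$, then \eqref{eq:mu} holds with $\mu=\mu'$. So only the term with $gy=x$ can contribute to \eqref{eq:T}. Distinct points of $\fa$ are not conjugate, and the last assertion follows.
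\end{proof}

\subsection{Orthogonality}
Fix a pair $(y,r)$ such that $I=\{i\in\mathcal I\mid(y_i,r_i)=(y,r)\}$ is non-empty. Put $\sL=\sG_y$, $\sV=\sV_{y,r}$ and $\delta=\dim\sV$. By Lemma \ref{lem:layer} we have $\delta>\dim\sL$.

\begin{lemma}\label{lem:orth}
For $i,j\in I$, the sum $\sum_{Z\in\sV(k)}\xi_i(Z)\ov{\xi_j(Z)}$ equals $q^{\delta-\dim\sL}|\sL(k)|$ if $i=j$, and is zero otherwise.
\end{lemma}

\begin{proof}
We have $\lambda_i=2(y-v_i)/r$. If $v_i=v_j$, then $\lambda_i=\lambda_j$ and $\sO_i=\sO_j$, and the assertion follows from Lang's theorem and the orthonormality in (L1).

Otherwise $\mu=\lambda_i-\lambda_j$ is a non-zero central cocharacter of $\sL$. All weights of $\lambda_j$ on $\sV$ are at most $2$. Hence the weights of $\mu$ on $\sV'=\sV(\lambda_i=2)$ are non-negative, and $\pr_j$ kills $\sV'(\mu>0)$. On each coset of $\sV'(\mu>0)$ in $\sV$, the function $\xi_j$ is therefore constant, while $\xi_i$ has sum zero by Lemma \ref{lem:graded}.
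\end{proof}

Let $\sV^\circ\subset\sV$ be the set of non-nilpotent $Z$ such that $\pr_i(Z)$ lies in the open orbit for every $i\in I$. It is open and $\sL$-stable. It is non-empty: by (F4) the nilpotent locus has dimension at most $\dim\sL<\delta$. For $Z\in\sV^\circ(k)$, let $\sL Z$ be its geometric orbit, and define a matrix
\[
M_Z(i,j)=\frac1{|\sL(k)|}\sum_{Z'\in(\sL Z)(k)}\xi_i(Z')\ov{\xi_j(Z')},\qquad i,j\in I.
\]

\begin{lemma}\label{lem:cutoff}
For $Z\in\sV^\circ(k)$ and $j\in I$, the function $\nu=\ov{\xi_j}\cdot\one_{\sL Z}$ is cuspidal, and $T_\nu(u_i)=M_Z(i,j)$ for all $i\in I$.
\end{lemma}

\begin{proof}
A coset $Z_0+\sV(\mu>0)$ with $Z_0\in\sV(\mu=0)$ lies in the variety of elements having the same characteristic polynomial as $Z_0$. By (F4), every orbit of dimension $\dim\sL$ in that variety is open. The coset is irreducible, so it meets at most one such orbit. All points in the support of $\xi_j$, as well as $Z$, have finite stabilizers. Therefore on this coset $\nu$ is either zero or equal to $\ov{\xi_j}$. This proves cuspidality. The formula follows from Lemmas \ref{lem:T} and \ref{lem:layer}(c).
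\end{proof}

\begin{proposition}\label{prop:gram}
The matrices $M_Z$ have entries in $\CO$, and the identity matrix is an $\CO$-linear combination of them.
\end{proposition}

\begin{proof}
Choose rational base points $e_i$ in the open orbits, so that $A_i=Z_\sL(e_i)$. Put
\[
Y=\{(Z,(g_i))\in\sV^\circ\times\sL^I\mid\pr_i(Z)=g_ie_i\text{ for all }i\}.
\]
This is a right torsor over $\sV^\circ$ under $\mathbf A=\prod_{i\in I}A_i$, and it has a commuting free action of $\sL$. The order of $\mathbf A$ is bounded and prime to $\ell$. For $\tilde Z\in Y(\ov k)$ above $Z$, let $B(\tilde Z)$ be the subgroup of those $b\in\mathbf A$ with $\tilde Zb\in\sL\tilde Z$. The relation $s\tilde Z=\tilde Zb$ identifies it with the stabilizer of $Z$ in $\sL$.

Suppose that $Z$ is rational. Write $\sigma(\tilde Z)=\tilde Za$ with $a\in\mathbf A$, and put $B=B(\tilde Z)$. By (L1) we have $\xi_i(Z)=\theta_i(a_i)$. A point $gZ$ is rational if and only if $s=g^{-1}\sigma(g)$ fixes $Z$. In that case $\sigma(g\tilde Z)=g\tilde Z\,ba$, where $b\in B$ corresponds to $s$. By Lang's theorem each $s$ arises from exactly $|\sL(k)|$ elements $g$. It follows that $|(\sL Z)(k)|=|\sL(k)|$ and that $M_Z=M(a,B)$, where
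\[
M(a,B)(i,j)=\frac1{|B|}\sum_{b\in B}\theta_i(b_ia_i)\ov{\theta_j(b_ja_j)}\ \in\CO .
\]

Let $N(a,B)$ be the number of $\tilde Z\in Y(\ov k)$ with $\sigma(\tilde Z)=\tilde Za$ and $B(\tilde Z)=B$. When it is non-zero, it counts the rational points of a twisted form of a constructible subset of $Y$. Over $\ov k$ these subsets are defined by a bounded number of equations and inequations of bounded degree. By the Lang--Weil estimate,
\[
N(a,B)=m(a,B)\,q^\delta+O(q^{\delta-1/2}),
\]
where $m(a,B)$ is a bounded non-negative integer, taken to be zero if $N(a,B)=0$, and the implied constant is bounded. Therefore
\[
q^{-\delta}\sum_{Z\in\sV^\circ(k)}M_Z=M+O(q^{-1/2}),\qquad
M:=\frac1{|\mathbf A|}\sum_{a,B}m(a,B)\,M(a,B).
\]

Since $M_Z$ is an average over an orbit, the $(i,j)$ entry on the left is $q^{-\delta}\sum_{\sV^\circ(k)}\xi_i\ov{\xi_j}$. The $\xi_i$ are bounded, and the complement of $\sV^\circ$ has $O(q^{\delta-1})$ rational points. By Lemma \ref{lem:orth}, the left side is $1+O(q^{-1})$. Hence $M=1+O(q^{-1/2})$.

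But the entries of $M$ belong to a finite set of algebraic numbers depending only on $n$, since they are formed from bounded integers and character values of groups of bounded order. As $q$ is large, $M=1$. Finally $|\mathbf A|$ is a unit in $\CO$, and every $M(a,B)$ with $m(a,B)\neq0$ is one of the $M_Z$.
\end{proof}

\begin{remark}
For $G=\mathrm{SL}_2$ there is one Lusztig function at each of the two vertices. Both have $r=1/2$, with $y$ the midpoint of $\fa$. Here $\sV=k^2$, and $\xi_1(z_1,z_2)=\eta(z_1)$, $\xi_2(z_1,z_2)=\eta(z_2)$ up to sign, where $\eta$ is the quadratic character. The matrix $M_Z$ has diagonal entries $1$ and off-diagonal entries $\pm\eta(z_1z_2)$. The identity is the average of its two values.
\end{remark}

\begin{corollary}\label{cor:vanish}
If $p$ is large, then $\CC(\fg)_\tor=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:cusp} and Lemma \ref{lem:layer}, a torsion class $f$ is the class of $\sum_{i\in\mathcal I}c_iu_i$ with $c_i\in R$. Suppose that some $c_i$ is non-zero. Among such indices choose one with $r_i$ minimal, and take $(y,r)=(y_i,r_i)$.

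Let $\nu$ be as in Lemma \ref{lem:cutoff}. By (F2), $T_\nu$ is supported in depth exactly $r$. Hence it kills the torsion class $f$, and it kills $u_i$ when $r_i>r$. By Lemma \ref{lem:T}, it also kills $u_i$ when $r_i=r$ and $y_i\neq y$. We are left with
\[
\sum_{i\in I}c_i\,M_Z(i,j)=0\quad\text{in }R,\qquad\text{for all }j\in I,\ Z\in\sV^\circ(k).
\]
By Proposition \ref{prop:gram}, $c_i=0$ for all $i\in I$, a contradiction.
\end{proof}

\part{Proof of the main theorems}

\section{The proof of density}

We return to an arbitrary connected reductive group $G$ over $F$.

\begin{theorem}\label{thm:main}
Let $\ell\nmid p|W|$. Assume one of the following conditions:

{\rm(i)} $p>C(n)$, where $n$ is the semisimple rank of $G$;

{\rm(ii)} $q^j\not\equiv1\pmod\ell$ for $1\leq j\leq\dim G_{\rm der}$.

\noindent
Let $f$ be a test function on $G(F)$ or $\fg(F)$ with values in a field of characteristic $\ell$. If all strongly regular orbital integrals of $f$ vanish, then $f$ is zero in the coinvariants.
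\end{theorem}

\begin{proof}
The hypotheses pass to connected centralizers of semisimple elements. They also pass to the groups $G_i$ of Lemma \ref{lem:descent}(a). For (ii) this is because $[F_i:F]\dim G_i\leq\dim G_{\rm der}$.

By Lemma \ref{lem:descent}(b) it suffices to treat $\fg$. We use induction on $\dim G_{\rm der}$, over all base fields at once. By Lemma \ref{lem:descent}(a) we may assume that $G$ is absolutely simple and simply connected. By induction and Lemma \ref{lem:descent}(c), the kernel of $\Orb$ lies in $\CC(\fg)_\tor$. This space is zero by Corollary \ref{cor:vanish} in case (i), and by Proposition \ref{prop:weil} in case (ii).
\end{proof}

Lemma \ref{lem:integral} now gives the following.

\begin{corollary}\label{cor:integral}
Under the hypotheses of Theorem \ref{thm:main}, a $\ov\Q_\ell$-valued test function whose strongly regular orbital integrals lie in $\ov\Z_\ell$ is equivalent to a $\ov\Z_\ell$-valued one. In particular, every invariant distribution defined over $\ov\Z_\ell$ takes an integral value on it.
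\end{corollary}

\section{The proof of integral transfer}

\begin{theorem}\label{thm:stable}
Let $G$ be quasi-split and satisfy the hypotheses of Theorem \ref{thm:main}. Let $f$ be a $\ov\Q_\ell$-valued test function on $G(F)$ or $\fg(F)$ whose strongly regular stable orbital integrals lie in $\ov\Z_\ell$. Then some $\ov\Z_\ell$-valued test function has the same stable orbital integrals.
\end{theorem}

\begin{proof}
Choose $E$ containing the values of $f$. By Lemma \ref{lem:integral} we must prove stable density. As in the proof of Theorem \ref{thm:main}, we reduce to the Lie algebra of an absolutely simple, simply connected group, and to a torsion class in $\CC^\st(\fg)$ killed by $\SOrb$. In case (ii) this class is zero by Proposition \ref{prop:weil}.

In case (i), Proposition \ref{prop:cusp} shows that the class is represented by an $\CO$-linear combination $h$ of the functions \eqref{eq:phi}. The values of $\SOrb(\cdot,h)$ lie in $\pi\CO$. We use two facts in characteristic zero. First, the orbital integrals of $h$ vanish at non-elliptic regular elements, cf.\ \cite{W3}. Second, for any function $h$ with this property there is a test function $h^\st$ whose orbital integral at every regular $X$ is the average of those of $h$ over the stable class of $X$, cf.\ \cite{Ar}, \cite[I.4]{MW} and \cite{W3}. Orbital integrals are defined over $\Q$, so we may take $h^\st$ to be $E$-valued.

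If $T$ is the centralizer of $X$, then
\[
\Orb(X,h^\st)=|H^1(F,T)|^{-1}\SOrb(X,h).
\]
The Galois group of the splitting field of $T$ embeds in the automorphism group of an irreducible root system. Hence every prime dividing $|H^1(F,T)|$ divides $|W|$. So $\pi^{-1}h^\st$ has integral orbital integrals. By Theorem \ref{thm:main} and Lemma \ref{lem:integral}(a), it is equivalent to an $\CO$-valued function $h'$. Then $\SOrb(\cdot,h)=\pi\SOrb(\cdot,h')$, and the class of $h$ in $\CC^\st(\fg)$ is zero.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $G$ satisfy the hypotheses of Theorem \ref{thm:main}. Let $H$ be an endoscopic group of $G$, equipped with an $L$-embedding and a transfer factor $\Delta$ whose non-zero values are units of $\ov\Z_\ell$. For every $f\in\CS(G(F),\ov\Z_\ell)$ there is $f^H\in\CS(H(F),\ov\Z_\ell)$ such that
\[
\SOrb(\gamma_H,f^H)=\sum_\gamma\Delta(\gamma_H,\gamma)\Orb(\gamma,f)
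\]
for all strongly $G$-regular $\gamma_H\in H(F)$.
\end{corollary}

\begin{proof}
A $\ov\Q_\ell$-valued transfer exists by the work of Waldspurger and Ng\^o, cf.\ \cite{W2,Ng}. Its stable orbital integrals are integral at strongly $G$-regular elements, hence at all strongly regular elements by local constancy. The group $H$ is quasi-split and inherits the hypotheses from $G$. Now apply Theorem \ref{thm:stable}.
\end{proof}

\begin{remark}
The condition on $\Delta$ holds whenever its non-zero values are roots of unity times powers of $q^{1/2}$. In particular, the corollary applies to the transfer from $G$ to its quasi-split inner form.
\end{remark}

\appendix
\section{Primes dividing the order of the Weyl group}

\begin{proposition}\label{prop:fail}
Let $G$ be split over $O_F$. If $q\equiv1\pmod\ell$ and $\ell$ divides $|W|$, then all strongly regular orbital integrals of $f=\one_{G(O_F)}$ vanish modulo $\ell$, but $f$ is non-zero in the coinvariants modulo $\ell$.
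\end{proposition}

\begin{proof}
Evaluation at $1$ is an invariant distribution, so the class of $f$ is non-zero.

The group $G(k)$ contains a non-abelian $\ell$-group $P$. Indeed, if $\ell$ is odd, an element of order $\ell$ in $W$ acts non-trivially on $X_*(S)/\ell\simeq S(k)[\ell]$, by Minkowski's lemma. If $\ell=2$, then $G(k)$ contains $\mathrm{SL}_2(k)$ or $\mathrm{PGL}_2(k)$, whose Sylow $2$-subgroups are non-abelian. The kernel of $G(O_F)\to G(k)$ is pro-$p$, so $P$ lifts to $G(O_F)$.

Let $\gamma$ be strongly regular, with centralizer $T$. Then $\Orb(\gamma,f)$ is the volume of the compact open set
\[
\Omega=\{g\in G(F)/T(F)\mid g\gamma g^{-1}\in G(O_F)\}.
\]
The group $P$ acts on $\Omega$, and it has no fixed point because it is contained in no torus. Partition $\Omega$ into the orbits of a principal congruence subgroup. By compactness, if this subgroup is small enough, none of the parts is stable under $P$. The parts have volume in $\Z[1/p]$, and $P$ permutes them in orbits of size divisible by $\ell$. Hence $\vol(\Omega)\equiv0\pmod\ell$.
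\end{proof}

\end{document}
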